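# An exactly solvable higher-order topological Peierls insulator in a two-dimensional atom-cavity system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that lattice bosons whose tunneling is modulated by quantized cavity light can self-organize into a higher-order topological Peierls insulator (HOTPI). The previous evidence for this phase was numerical, on lattices of up to $10\times10$ sites and with the photons eliminated. When the dependence of the tunneling on the photon number is retained, the atom-photon Hamiltonian has a point at which it is a sum of squares. There we find all ground states, a spectral gap uniform in the system size, Berry phases $\pi/2$, $\pi$ and $3\pi/2$, and exact corner states of charge $\pm1/2$. The phase extends to an open set of parameters. We also prove that without this term the original model is not an insulator at strong coupling: its plaquette order coexists with a condensate at momenta $(\pm\pi/2,\pm\pi/2)$.

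***Introduction.–*** Symmetry breaking can create topological matter. In the Su-Schrieffer-Heeger chain, a spontaneous dimerization opens a gap, and one of the two resulting patterns binds states to the ends of the sample [2]. In two dimensions, a plaquette pattern of strong and weak bonds binds states to the corners instead [3]. For bosons with an imposed pattern, such higher-order phases are protected by particle-number conservation and fourfold rotations [4–6], and are distinguished by a $\mathbb Z_4$ Berry phase [7].

Optical cavities allow the atoms to choose the pattern themselves. Light scattered from the bonds produces dimerized superfluids in mean-field theory [8], and topological bond insulators in simulations of chains [9]. Fraxanet et al. [1] proposed a two-dimensional version with crossed cavities. From density-matrix renormalization group calculations they concluded that half-filled hardcore bosons form a HOTPI beyond a critical coupling. Their corner states belong to a metastable configuration and carry only a small excess occupation. To our knowledge, the phase has not been established in the thermodynamic limit.

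In this work we establish it, with the photons kept quantum. The key is a dispersive term that appears in the microscopic derivation of Ref. [1] and is then dropped. With this term the model can be solved exactly (Theorem 1), and the solution lies inside a stable topological phase (Theorem 3). Without it, the strongly coupled state is a supersolid (Theorem 2).

Our factorization resembles that of the Kerr-cat oscillator [10] and of frustration-free boson models [11]. Photon-number-dependent couplings have also been used to construct exact polariton condensates [12]. Theorem 2 builds on the infrared bound of Kennedy, Lieb and Shastry [13]. All proofs are in the Supplementary material.

***Bose-Hubbard model with photon-dependent tunneling.–*** Consider $N$ bosons on a periodic square lattice with $V=L^2$ sites, where $L\ge6$ is even. Let $h_{ij}=b_i^\dagger b_j+b_j^\dagger b_i$. Let $T_\mu^+$ and $T_\mu^-$ be the sums of $h_{i,i+\hat\mu}$ over sites with even and odd coordinate $i_\mu$, respectively. With $T_\mu=T_\mu^++T_\mu^-$ and $B_\mu=T_\mu^+-T_\mu^-$, the Hamiltonian is

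$$
H=\sum_\mu\Big[\Omega\,a_\mu^\dagger a_\mu-(t+v\,a_\mu^\dagger a_\mu)T_\mu-g(a_\mu+a_\mu^\dagger)B_\mu\Big]+\frac U2\sum_i n_i(n_i-1).\tag{1}
$$

For $v=0$ this is the model of Ref. [1], with $\Omega=-\Delta_c>0$. The term $v$ is the change of the tunneling caused by the intracavity intensity. In the thermodynamic limit we keep $t$, $U$, $\Omega$, $Vg^2$ and $Vv$ fixed.

We treat two setups, each with $M$ modes and an extensive constant $\Lambda$.

* **Setup A** has two crossed cavities, $\mu=x,y$, so $M=2$. The occupations are restricted to $n_i\le m$, with $m\in\{1,2,3\}$, and $N=\Lambda=mV/4$. Thus $m=1$ describes hardcore bosons at quarter filling, and $m=2$ describes three-body-constrained bosons at half filling.
* **Setup B** has hardcore bosons at half filling, as in Ref. [1], and one mode coupled to both directions, so $M=1$. The index $\mu$ takes a single value, with $T^\pm=T_x^\pm+T_y^\pm$, and $\Lambda=V/\sqrt2$.

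In setup A, a one-site translation along $\mu$ combined with $a_\mu\to-a_\mu$ is a symmetry, which gives the group $\mathbb Z_2\times\mathbb Z_2$. Setup B retains the diagonal $\mathbb Z_2$.

***Bosonic Peierls order in 2D.–*** The solvable point is

$$
g^2=tv,\qquad \Omega=2\Lambda v,\qquad U=0,\tag{2}
$$

with $t,g,v>0$. The last condition is empty for hardcore bosons. Define $\alpha_\mu=(v/g)a_\mu$ and $D_\mu^\pm=\Lambda-T_\mu^\pm$. Expanding the products shows that

$$
H+2M\Lambda t=t\sum_{\mu,\pm}(1\pm\alpha_\mu)^\dagger(1\pm\alpha_\mu)\,D_\mu^\pm ,\tag{3}
$$

and every $D_\mu^\pm$ is nonnegative.

A choice of signs $\sigma=(\sigma_\mu)$ selects the bonds of $T_\mu^{\sigma_\mu}$, which form disjoint plaquettes. Let $\Phi_\sigma$ be the product of the following states on these plaquettes. In setup A, take $(\sum_{i\in P}b_i^\dagger)^m|0\rangle$ on each plaquette $P$. In setup B, take the two-atom ground state of the four-site ring. Let $|\sigma\rangle$ be the coherent state with $\alpha_\mu|\sigma\rangle=\sigma_\mu|\sigma\rangle$.

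**Theorem 1.** *At the point (2), the ground space of $H$ has dimension exactly $2^M$ and is spanned by the states*
$$
\Psi_\sigma=|\sigma\rangle\otimes\Phi_\sigma .
$$
*There are constants $\Delta,c>0$ such that the rest of the spectrum lies above the ground energy by at least*
$$
\min(t\Delta,\,c\,\Omega)-O(L^{-2/3}).\tag{4}
$$
*In setup A with $m=1$ one can take $\Delta=4-2\sqrt2$ and $c=1-2\sqrt2/\pi$. In setup B one can take $\Delta=2\sqrt2-2$ and $c=1-\sqrt3/2$.*

These states have Peierls order $\langle B_\mu\rangle=\sigma_\mu\Lambda$ and no coherence between different plaquettes. The gap (4) covers atomic, photonic and mixed excitations.

The dispersive term matters because a real field $\alpha_\mu=z$ produces the hoppings $t(1\pm z)^2$, so the weak bond has a double zero. For $v=0$ the hoppings have the form $t(1\pm\delta)$. At strong coupling the weak bond then changes sign and becomes almost as strong as the other one.

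To make this precise, consider the effective model simulated in Ref. [1], for half-filled hardcore bosons:

$$
H_{\rm eff}=-t\sum_{\mu=x,y}\Big(T_\mu+\frac uV B_\mu^2\Big),\qquad u=-U_C/t .\tag{5}
$$

By a *limiting state* we mean any limit as $L\to\infty$ of ground states averaged over translations in $2\mathbb Z^2$. Let $\beta_\mu$ denote the density of $B_\mu$. The condensate density of a state $\omega$ at momentum $\mathbf q$ is

$$
\rho(\mathbf q)=\lim_{R\to\infty}R^{-4}\sum_{i,j\in[0,R)^2}e^{i\mathbf q\cdot(i-j)}\,\omega(b_i^\dagger b_j).
$$

**Theorem 2.** *For $u\ge20$, every limiting state of (5) is a mixture of states with $|\beta_x|,|\beta_y|>0.39$, and it satisfies*
$$
\rho(\mathbf 0)=0,\qquad \sum_{\mathbf q=(\pm\pi/2,\pm\pi/2)}\rho(\mathbf q)>\frac1{400}.
$$
*This holds for periodic or open boundaries. It also holds for (1) with two modes, $v=0$ and $u=Vg^2/(\Omega t)$, again for half-filled hardcore bosons.*

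Ref. [1] reports an insulator for $u\gtrsim27$, and tests for superfluidity at $\mathbf q=\mathbf 0$. Theorem 2 confirms the plaquette order and the absence of a peak at that momentum. It also shows that the state has off-diagonal long-range order at other momenta. The phase pattern is the two-dimensional analogue of the one found in Refs. [8,9].

Our estimates also give bond order for all $u>2.11$, well below the reported threshold. The simulations may therefore use a normalization of $U_C$ different from the printed one. A rescaling would move the thresholds, but would not change the nature of the strong-coupling phase.

***Higher-order topological Peierls insulator.–*** We return to $v>0$. Let $H(z)$ be the atomic Hamiltonian obtained by replacing each $\alpha_\mu$ by a number $z_\mu$. Fix a plaquette $P$ made of even bonds. The two patterns in which all $\sigma_\mu$ agree, written $\sigma=\pm$, are invariant under rotations about $P$.

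We use the invariant of Ref. [7]. In the four hopping terms of $P$ only, replace $b_j$ by $e^{i\varphi_j}b_j$ for $j=1,\dots,4$. Move $\varphi$ along the straight segments

$$
(0,0,0,0)\to(\tfrac\pi2,\pi,\tfrac{3\pi}2,0)\to(2\pi,2\pi,2\pi,0).
$$

Let $\gamma_\sigma=-i\oint\langle\Phi|d\Phi\rangle$ be the Berry phase of the ground state of $H(\sigma)$ along this loop.

For $\sigma=-$ the twisted bonds have zero amplitude, so the state does not move. For $\sigma=+$ the ground state is $e^{-i\sum_j\varphi_jn_j}\Phi_+$, and the phase is $-6\pi N/V$. Since $4N/V$ is an integer,

$$
\gamma_-=0,\qquad \gamma_+=2\pi N/V \pmod{2\pi}.\tag{6}
$$

Setup B gives $\gamma_+=\pi$. Setup A gives $\gamma_+=m\pi/2$, so all three nontrivial classes of $\mathbb Z_4$ arise spontaneously.

The corner states can also be found exactly. Take setup B on the open lattice $[0,L)^2$, and let $\Lambda^\pm$ be the largest eigenvalue of $T^\pm$.

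**Corollary.** *Set $g^2=tv$ and $\Omega=v(\Lambda^++\Lambda^-)$, and add the cavity drive $g(\Lambda^+-\Lambda^-)(a+a^\dagger)$. For large $L$ there are exactly seven ground states, and the gap obeys (4). One ground state is $\Psi_+$. In the other six, two corners are full, two are empty, and every other site has density $1/2$.*

The drive amplitude stays bounded as $L$ grows, and it compensates the edge energy of the topological pattern. Corner charges $\pm1/2$ therefore occur in true ground states of the atom-photon system.

The phase does not require fine tuning. Measure the distance from (2) by

$$
\varepsilon=\Big(\frac{tv}{g^2}-1,\ \frac{\Omega}{2\Lambda v}-1,\ \frac{Uv}{g^2}\Big).
$$

**Theorem 3.** *In both setups there is $\varepsilon_0>0$, independent of $L$, such that the following holds for $|\varepsilon|<\varepsilon_0$ and some real $z_*(\varepsilon)$ close to $1$.*

1. *In the ground states of $H$, the cavity amplitudes concentrate on the $2^M$ points $z=\sigma z_*$ as $L\to\infty$.*
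2. *Each $H(\sigma z_*)$ has a unique $N$-particle ground state, with a gap uniform in $L$. Its limit $\omega_\sigma$ has Peierls order and exponentially decaying correlations.*
3. *Every limiting atomic state of $H$ is a mixture of the $\omega_\sigma$.*
4. *The Berry phases of $H(\pm z_*)$, computed on any square of whole strong plaquettes centered at $P$, are given by (6).*

***Experimental realization.–*** The coefficient $v$ is the nearest-neighbor element $V^\mu_{i,i+\hat\mu}$ in the supplement of Ref. [1]. In the notation used there, $g\propto g_0\zeta/\Delta_a$ and $v\propto g_0^2/\Delta_a$. The sign of $v$ is thus set by the atomic detuning, $g^2/v$ by the pump intensity, and $\Omega$ by the cavity detuning.

The term was neglected in Ref. [1] on the grounds that $g_0\ll\zeta$. At the point (2) one indeed has $v/g=O(1/L)$. However, each mode contains $t/v$ photons, so $v\langle a_\mu^\dagger a_\mu\rangle$ is as large as $t$.

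The constraint $n_i\le2$ can be induced by three-body loss [14]. Setup B requires one mode that crosses the sample in both directions. Our theorems concern the closed, single-band, nearest-neighbor model, so cavity loss and higher bands would have to be assessed separately.

***Conclusions and outlook.–*** We have shown that the HOTPI exists as a stable ground-state phase, and have given its wave functions, a gap bound, its invariants and its corner states. We have also shown that the model without the dispersive term condenses at strong coupling.

Two questions remain. We have not determined whether the model with $v=0$ has an insulating window at some $u<20$. Away from the point (2), we prove a gap for the self-consistent atomic Hamiltonian, but not for the full atom-photon spectrum.

## Supplementary material

### Atomic inequalities

**Lemma 1.** *There are $c,\Delta>0$, independent of $L$, such that on the $N$-particle space:*

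*(i) $D_\mu^\pm\ge0$;*

*(ii) $2c\Lambda\le D_\mu^++D_\mu^-\le4\Lambda$;*

*(iii) $\sum_\mu D_\mu^{\sigma_\mu}$ annihilates $\Phi_\sigma$ and is at least $\Delta$ on its orthogonal complement.*

*Proof for setup A.* Each site belongs to exactly one bond of $T_\mu^\pm$. Hence
$$
D_\mu^\pm=\sum(b_i-b_j)^\dagger(b_i-b_j),
$$
with the sum over those bonds. This gives (i). The same identity with $b_i+b_j$ gives $D_\mu^\pm\le2N$.

Consider such a sum over the bonds of a connected cluster. The truncated $b_i$ are restrictions of ordinary annihilation operators. A $k$-particle vector in the kernel is annihilated by all modes orthogonal to the uniform one, so it is proportional to $(\sum_ib_i^\dagger)^k|0\rangle$. This vector has a component with $k$ atoms on one site, and is therefore allowed only if $k\le m$.

At $N=mV/4$, either some plaquette holds more than $m$ atoms or all hold exactly $m$. This proves (iii), with $\Delta$ the smallest positive eigenvalue on one plaquette.

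On a segment of five consecutive sites, finite dimensionality gives $D_{\rm seg}\ge c'(N_{\rm seg}-m)$ for some $c'>0$. Summing over all $V$ segments in direction $\mu$ yields
$$
4(D_\mu^++D_\mu^-)\ge c'(5N-mV)=c'N,
$$
which proves (ii).

For $m=1$, the smallest positive plaquette eigenvalue is $4-2\sqrt2$. By the Jordan-Wigner transformation, the hopping sum on a ring with $k$ atoms is at most
$$
2\sin(\pi k/L)/\sin(\pi/L).\tag{S1}
$$
By concavity in $k$, (ii) holds with $c=1-2\sqrt2/[L\sin(\pi/L)]=1-2\sqrt2/\pi-O(L^{-2})$.

*Proof for setup B.* The hopping sum on a plaquette has a symmetric spectrum. Its largest eigenvalue is $2\sqrt2$, which is simple and has two atoms, and the next is $2$. This gives (i), (iii) and the upper bound in (ii).

For the lower bound we use Anderson's star argument [15]. The four bonds at site $i$ sum to $b_i^\dagger S+S^\dagger b_i$, where $S$ is the total lowering operator of four spins $1/2$. This operator has norm $\|S\|=\sqrt6$. Therefore
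$$
T_x+T_y\le\tfrac{\sqrt6}{2}V,\tag{S2}
$$
which is (ii) with $c=1-\sqrt3/2$. ∎

### Ground states and spectral gap

*Proof of Theorem 1.* Set $t=1$, so that $[\alpha_\mu,\alpha_\mu^\dagger]=v=O(L^{-2})$. Let $K$ be the right-hand side of (3), defined as a nonnegative form.

A vector $\Psi$ has zero energy exactly when $D_\mu^\pm(1\pm\alpha_\mu)\Psi=0$ for all $\mu$ and both signs. The $\Psi_\sigma$ satisfy these equations, and they are linearly independent.

Conversely, the equations imply $(D_\mu^++D_\mu^-)(1-\alpha_\mu^2)\Psi=0$, coefficient by coefficient in the photon number basis. By (ii), $\alpha_\mu^2\Psi=\Psi$. Thus $\Psi$ is the sum of the vectors $\prod_\mu\frac12(1+\sigma_\mu\alpha_\mu)\Psi$, each of which has the form $|\sigma\rangle\otimes\phi_\sigma$. Since $D_\mu^{\sigma_\mu}\phi_\sigma=0$, (iii) gives $\phi_\sigma\propto\Phi_\sigma$.

For the gap, write $\alpha_\mu=q_\mu+ip_\mu$ with $p_\mu=-\frac{iv}2\partial_{q_\mu}$. Then
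$$
A_\mu^\pm:=(1\pm\alpha_\mu)^\dagger(1\pm\alpha_\mu)=(1\pm q_\mu)^2+p_\mu^2-\tfrac v2 .
$$
This is $v$ times a displaced number operator. Hence $A_\mu^{-\sigma_\mu}\ge v(1-\Pi_\mu)$, where $\Pi_\mu$ projects mode $\mu$ onto the coherent state of amplitude $\sigma_\mu$.

Let $\ell=v^{1/3}$. Let $\theta(q)$ rise linearly from $0$ to $\pi/2$ on $[-\ell,\ell]$ and be constant on either side. Put $\chi_+=\sin\theta$, $\chi_-=\cos\theta$ and $\chi_\sigma=\prod_\mu\chi_{\sigma_\mu}(q_\mu)$. The IMS localization formula [16] gives
$$
K=\sum_\sigma\chi_\sigma K\chi_\sigma-\frac{v^2}4\sum_\mu\theta'(q_\mu)^2(D_\mu^++D_\mu^-).
$$
By (ii), the last term has norm $O(v^2\Lambda/\ell^2)=O(v^{1/3})$.

On vectors supported where $\sigma_\mu q_\mu\ge-\ell$, we have $A_\mu^{\sigma_\mu}\ge\lambda:=(1-\ell)^2-v/2$ as forms. Atomic and photonic operators commute, so on these vectors
$$
\begin{aligned}
\sum_\pm A_\mu^\pm D_\mu^\pm&\ge(\lambda-v)D_\mu^{\sigma_\mu}+v(1-\Pi_\mu)(D_\mu^++D_\mu^-)\\
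&\ge(\lambda-v)D_\mu^{\sigma_\mu}+c\,\Omega\,(1-\Pi_\mu).
\end{aligned}
$$
The last step uses (ii) and $2\Lambda v=\Omega$.

Now sum over $\mu$ and use (iii). With $\Delta'=\min\{(\lambda-v)\Delta,c\Omega\}$, we obtain
$$
K\ge\Delta'-O(v^{1/3})-\Delta'\sum_\sigma\chi_\sigma|\Psi_\sigma\rangle\langle\Psi_\sigma|\chi_\sigma .
$$
The last operator has rank at most $2^M$. The min-max principle gives (4). ∎

*Proof of the Corollary.* The stated Hamiltonian has the form (3), with $D^\pm=\Lambda^\pm-T^\pm$ and $2\Lambda=\Lambda^++\Lambda^-$.

The even bonds form $V/4$ plaquettes. The odd bonds form $(L/2-1)^2$ plaquettes and $2L-4$ edge dimers, and leave the four corners free. Hence
$$
\Lambda^+=V/\sqrt2,\qquad \Lambda^-=2\sqrt2(L/2-1)^2+2L-4 .
$$
A vector in the kernel of $D^-$ has two atoms on each plaquette and one on each dimer. This leaves two atoms for the four corners, so the kernel has dimension six. The gap above it is at least $2\sqrt2-2$.

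The bound (S2) still holds, so (ii) holds with $c=1-\sqrt3/2-O(1/L)$. The proof of Theorem 1 now applies, with a subtracted operator of rank seven. ∎

### Stability of the phase

We use Yarotsky's results on decoupled sites with unique gapped ground states, perturbed by a finite-range interaction of sufficiently small local norm.

* In the translation-invariant case, the ground state on a torus is unique and uniformly gapped. It converges to a state with exponentially decaying correlations, whose local expectations are analytic in the parameters of the perturbation (Theorem 1 of [17]).
* Uniqueness and the gap also hold on finite regions without translation invariance, and the infinite system has only one ground state [18].

*Proof of Theorem 3.* Use $g^2/v$ as the unit of energy. Up to a constant,
$$
H(z)=\sum_{\mu,\pm}|1\pm z_\mu|^2D_\mu^\pm-\varepsilon_1\sum_\mu T_\mu+2\Lambda\varepsilon_2|z|^2+\frac{\varepsilon_3}2\sum_in_i(n_i-1).
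$$
Let $d(z)$ be the distance from $z\in\mathbb C^M$ to the nearest point $\sigma$. By Lemma 1,
$$
H(z)\ge\Lambda\big[2c\,d(z)^2-C|\varepsilon|(1+d(z)^2)\big],\tag{S3}
$$
whereas the expectation of $H(\sigma)$ in $\Phi_\sigma$ is at most $C|\varepsilon|\Lambda$. For any fixed $r_0>0$ and small enough $\varepsilon$, points with $d(z)\ge r_0$ therefore have an extensive excess energy.

Near $z=\sigma$, regard each selected plaquette as one site. In setup A, subtract $\mu_0\sum_in_i$ with $0<\mu_0<\Delta/m$, so that the $m$-atom state is the unique plaquette ground state. In setup B, take $\mu_0=0$. For small $r_0$ and $\varepsilon$, Yarotsky's results apply. By continuity the ground state has exactly $N$ atoms.

Its energy per site converges uniformly to a function $f_\varepsilon(z)$ that is real-analytic in $(\varepsilon,z)$. By (S3), $f_0$ has a positive definite Hessian at its zero $z=\sigma$. After decreasing $r_0$ and then $\varepsilon_0$, the function $f_\varepsilon$ is strictly convex on the ball of radius $r_0$. It thus has a unique minimizer there, continuous in $\varepsilon$.

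For $\sigma=+$, the function is invariant under $z_\mu\to\bar z_\mu$ and, in setup A, under $z_x\leftrightarrow z_y$. The minimizer therefore has equal real components $z_*$. Translations give the other minimizers. The Peierls order persists by continuity, which completes statement 2.

Next measure the modes in the coherent-state basis, as in the treatment of the Dicke model in [19]. Let $P(dz)$ be the law of the outcome, and let $\varrho_z$ be the conditional atomic state. Since $\alpha^\dagger\alpha=\alpha\alpha^\dagger-v$ and $v\Lambda=O(1)$,
$$
\langle H\rangle=\int P(dz)\,\mathrm{tr}\,\varrho_zH(z)+O(1).
$$
A coherent trial state shows that the ground energy is at most $V\min f_\varepsilon+o(V)$. Hence $P$ concentrates at the minimizers, which is statement 1.

It also follows that the conditional states near $\sigma z_*$, for each $\sigma$ of nonvanishing weight, attain the minimal energy density of $H(\sigma z_*)-\mu_0\sum_in_i$. A periodic state of minimal energy density is an infinite-volume ground state [20], so it equals $\omega_\sigma$. This is statement 3.

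Finally, the twist either rotates one plaquette Hamiltonian unitarily or changes only the small perturbation. The ground state on the square thus stays nondegenerate along the loop, and its Berry phase is continuous in $\varepsilon$. The four rotated copies of the loop have equal Berry phases, and their segments cancel, so $4\gamma\equiv0\pmod{2\pi}$ [7]. Hence $\gamma$ keeps the value (6). ∎

### An infrared bound for all periodic ground states

The infrared bound of Ref. [13] concerns ground states of a nearest-neighbor model on a torus. The states produced by (5) are only known to have the right energy density, so we need a stronger version.

Write $h_{ij}=\frac12(X_iX_j+Y_iY_j)$ with Pauli matrices. Let $H_J=-\sum_bJ_bh_b$, where $J_b>0$ depends only on the direction and parity of the bond $b$. A bar denotes the average over these four classes of bonds.

Let $\omega$ be invariant under $2\mathbb Z^2$ and $U(1)$. Put $\kappa_b=\omega(h_b)$ and $\zeta_b=-\omega(Z_iZ_j)$. The translation average of $\omega(X_iX_j)$ is the Fourier transform of a probability measure on the Brillouin zone. Let $\nu$ be the law of $\xi=\frac12(\cos k_x+\cos k_y)$ under this measure, and $\nu_0$ its law under the uniform measure.

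**Lemma 2.** *If $\omega$ minimizes the energy density of $H_J$, then $\nu(\{0\})=0$ and*
$$
2\nu(\{1\})\ge1+\bar\kappa-I\sqrt{\overline{J\kappa}\;\overline{J^{-1}}},\qquad I=\int\frac{(1+\xi)^{3/2}}{(1-\xi)^{1/2}}\,d\nu_0<1.946 .\tag{S4}
$$

*Proof. Step 1: Gaussian domination.* Let $E_J$ be the ground energy on an even torus. We claim that, for all real bond fields $w$,
$$
H_J-\sum_bw_b(\nabla X)_b+\sum_b\frac{w_b^2}{J_b}\ge E_J .\tag{S5}
$$
Up to a constant, the left side is $\sum_b\frac{J_b}4[(\nabla X-2w/J)_b^2+(\nabla Y)_b^2]$. Rotating $Y$ into $Z$ makes all matrices real. The couplings are symmetric under reflections in planes that bisect bonds.

Lemma 4.1 of Ref. [21] then gives $\mathcal Z(w)^2\le\mathcal Z(w')\mathcal Z(w'')$ for the partition function. Here $w'$ and $w''$ vanish on the cut bonds and extend the two halves of $w$ by reflection. Choose a maximizer of $\mathcal Z$ with the most zero entries. If some $w_b\ne0$, cutting through $b$ produces a maximizer with more zeros. Thus $w=0$ is a maximizer, and the zero-temperature limit gives (S5).

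*Step 2: a weak measurement.* Restrict $\omega$ to an $L\times L$ square and regard it as a state on the torus. Its energy is $E_J+o(V)$. Let $F$ and $G$ be real polynomials in the averaging operator over nearest neighbors, whose symbol is $\xi$.

For $\epsilon>0$, measure the commuting operators $X_i$ with the Kraus operators
$$
(2\pi)^{-V/4}\exp\big(-\tfrac14|\phi-\sqrt\epsilon\,FX|^2\big),\qquad\phi\in\mathbb R^V .
$$
The outcome $\phi$ is $\sqrt\epsilon\,FX$ plus standard Gaussian noise. Apply (S5) to each post-measurement state with $w=\sqrt\epsilon\,\nabla G\phi$, and average over $\phi$. We evaluate the three terms in turn.

In the $X$ basis, the averaged measurement multiplies the matrix element between configurations $x$ and $x'$ by $\exp(-\epsilon|F(x-x')|^2/8)$. It fixes $X_iX_j$. On a bond, it multiplies $Y_iY_j\mp Z_iZ_j$ by $e^{-\epsilon(A_0\pm A_1)}$, where $A_k=\int\xi^kF^2d\nu_0$. The energy per site therefore rises by
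$$
\epsilon\,(A_0\overline{J\kappa}+A_1\overline{J\zeta})+O(\epsilon^2).
$$

The operator $\nabla^*\nabla$ has symbol $4(1-\xi)$. The term linear in $w$ thus contributes $-4\epsilon\int(1-\xi)FG\,d\nu$ per site.

In the quadratic term, the noise has the same variance on every bond. It contributes $4\epsilon\,\overline{J^{-1}}\int(1-\xi)G^2d\nu_0+O(\epsilon^2)$ per site.

The $O(\epsilon^2)$ errors are uniform in $L$, because $F$ and $G$ have finite range. Let $L\to\infty$, divide by $\epsilon$, and let $\epsilon\to0$. This gives
$$
4\int(1-\xi)FG\,d\nu\le\int\Big[(\overline{J\kappa}+\overline{J\zeta}\,\xi)F^2+4\overline{J^{-1}}(1-\xi)G^2\Big]d\nu_0 .\tag{S6}
$$
Polynomials are dense in $L^2(\nu+\nu_0)$, so (S6) holds for all bounded Borel functions. Taking $F=G=\mathbf 1_{\{0\}}$ gives $\nu(\{0\})=0$.

*Step 3: the sum rule.* Rotating the two sublattices by $\pm\pi/2$ about the $X$ axis turns $Y_iY_j$ into $-Z_iZ_j$. This cannot lower the energy, so $\overline{J\zeta}\le\overline{J\kappa}$.

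For $\lambda>0$, choose
$$
F^2=\lambda\sqrt{\frac{1+\xi}{1-\xi}},\qquad 4(1-\xi)FG=1+\xi .
$$
Cut both functions off near $\xi=1$, and then remove the cutoff. Since $\nu_0$ is even, $\int\xi F^2d\nu_0\ge0$, so we may replace $\overline{J\zeta}$ by $\overline{J\kappa}$. Also $\int(1+\xi)d\nu=1+\bar\kappa$. Thus
$$
1+\bar\kappa-2\nu(\{1\})\le I\Big(\lambda\overline{J\kappa}+\frac{\overline{J^{-1}}}{4\lambda}\Big).
$$
Minimizing over $\lambda$ gives the first inequality in (S4).

*Step 4: the constant.* Let $p_n=\binom{2n}n4^{-n}$, so that $\int\xi^{2n}d\nu_0=p_n^2$. The even part of the integrand of $I$ is $2(1-\xi^2)^{-1/2}-(1-\xi^2)^{1/2}$. Hence
$$
I=2\sum_{n\ge0}p_n^3-1+\sum_{n\ge1}\frac{p_n^3}{2n-1}.
$$
The first sum is Watson's integral, $\Gamma(1/4)^4/(4\pi^3)<1.3933$ [22]. The first four terms of the second sum add up to less than $0.1517$. Since $p_n\le(\pi n)^{-1/2}$, the remainder is at most $\frac59\pi^{-3/2}\int_{9/2}^\infty x^{-5/2}dx<0.007$. Therefore $I<1.946$. ∎

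### Strong coupling without the dispersive term

*Proof of Theorem 2. Step 1: reduction to a local Hamiltonian.* Set $t=1$. For a $2\mathbb Z^2$-invariant state, let $\tau_\mu$ be the density of $T_\mu$, and put
$$
\mathcal F=\sum_\mu(\tau_\mu+u\beta_\mu^2).
$$
For any real $\beta$ we have $-B_\mu^2/V\le-2\beta B_\mu+V\beta^2$. The resulting linear Hamiltonian attains its minimal energy density at half filling. To see this, tile the lattice with ground states of large even blocks, alternating with their particle-hole conjugates. The ground energy per site of (5) is therefore at most $-\sup\mathcal F+o(1)$.

Conversely, up to boundary terms, $B_\mu/V$ is an average of translates of its average over an $R\times R$ block. The square of an average of self-adjoint operators is at most the average of their squares. Let $L\to\infty$ and then $R\to\infty$. The energy per site is then at least minus the mean of $\mathcal F$ over the ergodic components of the limiting state.

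Almost every component thus maximizes $\mathcal F$. By the tangent inequality for $\beta_\mu^2$, it minimizes the energy density of
$$
-\sum_\mu(T_\mu+\delta_\mu B_\mu),\qquad\delta_\mu=2u\beta_\mu .
$$
This argument uses only the energy density, so it covers both boundary conditions. It also covers (1) at $v=0$. Indeed, $\Omega a^\dagger a-g(a+a^\dagger)B\ge-g^2B^2/\Omega$, and coherent trial states give the same upper bound as above.

Fix such a component and average it over $U(1)$, which changes neither $\mathcal F$ nor $\rho$. Translate it so that $\beta_x,\beta_y\ge0$.

*Step 2: bounds on the pattern.* Let $\eta_i=\eta(i_x)\eta(i_y)$, where $\eta(x)=\sqrt2\cos(\pi x/2-\pi/4)=\pm1$. The gauge transformation $b_i\to\eta_ib_i$ reverses the sign of all odd bonds, and so exchanges $\tau_\mu$ and $\beta_\mu$. It preserves $2\mathbb Z^2$ invariance of $U(1)$-invariant states.

Define
$$
s=\tfrac12(\beta_x+\beta_y),\qquad r=\tfrac12|\beta_x-\beta_y|,\qquad\tau=\tfrac12(\tau_x+\tau_y).
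$$
The bounds (S1) and (S2) in the new gauge, together with $T_x^++T_y^+\le V/\sqrt2$, give
$$
r\le s,\qquad s+r<0.6367,\qquad s<0.6124,\qquad s+\tau<0.7072 .\tag{S7}
$$

For a lower bound we use a commuting-circuit trial state, of a type familiar from Ref. [23]. Apply $\exp(-\frac{i\vartheta}2\sum_{\langle ij\rangle}Y_iZ_j)$ to the state with all $X_i=1$, where $i$ runs over one sublattice. On every bond,
$$
\langle X_iX_j\rangle=\cos^6\vartheta,\qquad\langle Y_iY_j\rangle=\sin\vartheta\cos^3\vartheta .
$$
For $\sin\vartheta=1/6$ this gives $\langle h_{ij}\rangle^2>0.2909$. After $U(1)$ averaging and the gauge transformation, the trial state has $\mathcal F>0.5818\,u$. Our maximizer therefore satisfies
$$
s^2+r^2+\tau/u>0.2909 .\tag{S8}
$$
A state with $\beta_x=\beta_y=0$ has $\mathcal F\le\sqrt6/2$ by (S2). This proves the remark that bond order is present for $u>2.11$.

Now let $u\ge20$. For $s\le0.319$, the left side of (S8) is below $0.24$. For $0.319\le s\le0.515$, it is at most
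$$
s^2+(0.6367-s)^2+(0.7072-s)/20 .
$$
This convex function is below $0.29$ at both endpoints. Hence $s>0.515$, and (S7) gives
$$
r<0.1217,\qquad\tau<0.1922,\qquad\beta_\mu>0.393,\qquad\delta_\mu>15.7 .
$$

*Step 3: condensation.* In the new gauge the couplings are $J=\delta_\mu\pm1>0$, and the bond expectations are $\kappa=\beta_\mu\pm\tau_\mu$. Thus
$$
\bar\kappa=s,\qquad\overline{J\kappa}=2u(s^2+r^2)+\tau,\qquad\overline{J^{-1}}=\frac12\sum_\mu\frac{\delta_\mu}{\delta_\mu^2-1}\le\frac{1.0041\,s}{2u(s^2-r^2)} .
$$
Lemma 2 gives
$$
2\nu(\{1\})\ge\sqrt s\,\Big[\frac{1+s}{\sqrt s}-1.946\sqrt Q\Big],\qquad Q=1.0041\,\frac{s^2+r^2+0.0049}{s^2-r^2}.
$$
The quantity $Q$ decreases with $s$ and increases with $r$, while $(1+s)/\sqrt s$ decreases with $s$. Using (S7), two ranges cover all cases:

| range of $s$ | $r$ below | $Q$ below | $(1+s)/\sqrt s$ above |
|---|---|---|---|
| $[0.515,\,0.54]$ | $0.1217$ | $1.143$ | $2.0956$ |
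| $[0.54,\,0.6124]$ | $0.0967$ | $1.089$ | $2.0604$ |

In both ranges the bracket exceeds $0.015$, so $\nu(\{1\})>0.005$. By $U(1)$ invariance, the zero-momentum condensate density in the new gauge is $\nu(\{1\})/2>1/400$.

Finally, $\eta_i$ is a sum of four plane waves with momenta $(\pm\pi/2,\pm\pi/2)$ and amplitudes of modulus $1/2$. By the Cauchy-Schwarz inequality, the condensate density at $\mathbf 0$ in either gauge is at most the sum of the densities at these four momenta in the other gauge. This gives the lower bound in Theorem 2. It also gives $\rho(\mathbf 0)\le\nu(\{0\})=0$, because $\xi=0$ at these momenta. Both statements pass to mixtures. ∎
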